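\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cC}{\mathcal C}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lr}{\lambda^{\bullet}}
\newcommand{\ls}{\lambda_{\bullet}}
\newcommand{\me}{\mathsf e}

\begin{document}
\title[Morita equivalence for groupoid $L^p$-operator algebras]{Morita equivalence for $L^p$-operator algebras of locally compact groupoids with Haar systems}
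\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Renault's equivalence theorem to the $L^p$-operator algebras of arbitrary locally compact, locally Hausdorff groupoids with Haar systems. For every $p\in[1,\infty]$, an equivalence of groupoids gives Morita equivalences of the reduced and of the full algebras, and these are $p$-strong when $1<p<\infty$. The groupoids need not be \'etale, and no countability or paracompactness is assumed. The full algebra is defined by the representations that satisfy the Schur bound. It is the usual full algebra for \'etale groupoids, for group actions, and for $p=2$. We show that the theorem fails, for every $p$, if all $I$-norm contractive representations are used instead. The main tool is a H\"older inequality for matrix coefficients, which replaces disintegration and is derived from a measurable marriage theorem. As applications we obtain Green's symmetric imprimitivity theorem for $L^p$ crossed products by locally compact groups and an equivalence theorem for twisted groupoids.
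\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many groupoids that occur in geometry and dynamics are not \'etale. Holonomy groupoids of foliations and transformation groupoids of Lie group actions are typical examples. A principal use of groupoid equivalence is to replace such a groupoid by a simpler one, for instance by its reduction to a transversal or by an isotropy group.

For the groupoid $C^*$-algebras of \cite{Ren}, this replacement is justified by Renault's equivalence theorem: equivalent groupoids with Haar systems have strongly Morita equivalent full $C^*$-algebras \cite{MRW,MW} and strongly Morita equivalent reduced $C^*$-algebras \cite{Tu,SW}. The proof for the full algebras depends on Renault's disintegration theorem.

The corresponding $L^p$ theory has been developed for \'etale groupoids, notably by Gardella and Lupini \cite{GL} and by Bardadyn, Kwa\'sniewski and McKee \cite{BKM}. Chung, Delf\'in and Wang \cite{CDW} proved the $L^p$ equivalence theorem for \'etale groupoids with paracompact unit spaces. For $1<p<\infty$, Chung and Zhang \cite[Theorem~5.6]{CZ} removed paracompactness and strengthened the conclusion to $p$-strong Morita equivalence, again for \'etale groupoids. Chung \cite{Chung} proved an imprimitivity theorem with coefficient algebras for countable discrete groups; we do not consider coefficients here. Outside the \'etale setting, Paravicini \cite{Par09I} treated unconditional completions for Hausdorff groupoids. This applies to $p=1$ and $p=\infty$, but not to the exponents in between.

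It is natural to ask whether the $L^p$ theorem holds in the same generality as Renault's. We show that it does; see Theorem~\ref{thm:main}.

\begin{mainthm}
Let $G$ and $H$ be equivalent locally compact, locally Hausdorff groupoids with Hausdorff unit spaces and Haar systems, and let $p\in[1,\infty]$. Then $F^p_\red(G)$ is Morita equivalent to $F^p_\red(H)$, and $F^p(G)$ is Morita equivalent to $F^p(H)$. For $1<p<\infty$, both equivalences are $p$-strong.
\end{mainthm}

Part of the problem is to identify the full algebra. In \cite{CDW} it is defined by all $I$-norm contractive representations on $L^p$-spaces. For \'etale groupoids these automatically satisfy the \emph{Schur bound}
\begin{equation}\label{eq:schur}
\|\pi(f)\|\le \|f\|_{I,r}^{1/q}\,\|f\|_{I,s}^{1/p},\qquad \tfrac1p+\tfrac1q=1,
\end{equation}
by \cite[Theorem~5.5]{BKM}. In general the two conditions differ, and we define $F^p(G)$ by \eqref{eq:schur}. The \'etale case of our theorem is therefore the result of \cite{CDW,CZ}. The definition also gives $C^*(G)$ for $p=2$ and the usual $L^p$ crossed product for a group action (Propositions~\ref{prop:two} and~\ref{prop:crossed}). The other possible definition does not work; see Theorem~\ref{thm:counter}.

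\begin{mainthm}
There are equivalent second-countable Hausdorff groupoids with Haar systems such that, for every $p\in[1,\infty]$, the algebras defined by all $I$-norm contractive representations on $L^p$-spaces are not Morita equivalent.
\end{mainthm}

As in \cite{SW,CDW}, we work inside the linking groupoid. The main difficulty is to extend a representation of a corner to the whole linking groupoid. In \cite{CDW} this is done with the spatial partial isometries attached to open bisections, and a general groupoid has no nonempty open bisections. We prove instead that the norm estimate \eqref{eq:schur} implies a pointwise H\"older inequality between measures on the groupoid (Theorem~\ref{thm:holder}). For this we test \eqref{eq:schur} on functions whose integrals over the range fibers and over the source fibers are both nearly constant. A measurable form of Hall's marriage theorem supplies enough such functions.

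The H\"older inequality shows that a suitable approximate identity factors through contractive rows and columns. This gives asymptotically multiplicative maps into matrices over the corner, and their ultraproduct is the required representation. Such factorizations go back to Blecher, Muhly and Paulsen \cite{BMP} and are central in \cite{CZ}.

Section~\ref{sec:app} contains two applications. We extend the $L^p$ version of Green's symmetric imprimitivity theorem in \cite{CDW} from countable discrete groups to all locally compact groups. We also obtain an equivalence theorem for twisted groupoids. Even for a twist over an \'etale groupoid, this deduction uses the non-\'etale case of the main theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:link} treats the linking groupoid and the reduced norm, and Section~\ref{sec:ai} constructs approximate identities. The H\"older inequality is proved in Section~\ref{sec:holder} and the main theorem in Section~\ref{sec:morita}. Section~\ref{sec:counter} gives the counterexample and Section~\ref{sec:app} the applications.

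\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{groupoid} is a locally compact, locally Hausdorff groupoid with locally compact Hausdorff unit space and a fixed Haar system. See \cite{Tu,MW,Will} for background. Scalars are complex, and $q$ is the conjugate exponent of $p$.

\subsection{Banach algebras associated with groupoids}

Let $\cC(G)$ be the span of the spaces $C_c(V)$, where $V\subseteq G$ is open and Hausdorff and functions are extended by zero. The Haar system is a left invariant family of Radon measures $\lambda^u$ of full support on the Hausdorff spaces $G^u=r^{-1}(u)$, such that $u\mapsto\lambda^u(f)$ is continuous for $f\in\cC(G)$. Let $\lambda_u$ be the measure on $G_u=s^{-1}(u)$ obtained from $\lambda^u$ by inversion. We write $\lr(f)$ and $\ls(f)$ for the functions $u\mapsto\lambda^u(f)$ and $u\mapsto\lambda_u(f)$. For functions $a,b$ on $G^{(0)}$ and $f$ on $G$, we write
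\[
afb=(a\circ r)\,f\,(b\circ s).
\]
The space $\cC(G)$ is a $*$-algebra under
\[
(f*g)(\gamma)=\int f(\eta)g(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
Fubini's theorem and invariance give
\begin{equation}\label{eq:fubini}
\lr(f*g)=\lr\bigl(f\,\lr(g)\bigr),\qquad \ls(f*g)=\ls\bigl(\ls(f)\,g\bigr).
\end{equation}

Call an open subset of $G$ \emph{small} if it lies in a compact subset of an open Hausdorff set. The spaces $C_c(V)$ with $V$ small span $\cC(G)$. Let $\mathcal B_c(G)$ be the space of bounded Borel functions that vanish outside a compact set. For $f\in\mathcal B_c(G)$, the functions $\lr(f)$ and $\ls(f)$ are bounded and Borel. Indeed, they are bounded and lower semicontinuous when $f$ is the indicator function of a small open set, and the monotone class theorem gives the general case. Put
\[
\|f\|_{I,r}=\sup\lr(|f|),\quad \|f\|_{I,s}=\sup\ls(|f|),\quad \|f\|_I=\max\{\|f\|_{I,r},\|f\|_{I,s}\}.
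\]

\begin{defn}
Let $p\in[1,\infty]$. A \emph{Schur representation} of $G$ is a homomorphism $\pi\colon\cC(G)\to B(E)$, where $E$ is an $L^p$-space, that satisfies \eqref{eq:schur} for all $f\in\cC(G)$.
\end{defn}

Schur representations are $I$-norm contractive. By the Schur test, the \emph{regular representation}
\[
(\Ind\delta_u)(f)\xi(\gamma)=\int f(\gamma\zeta^{-1})\xi(\zeta)\,d\lambda_u(\zeta),\qquad \xi\in L^p(G_u,\lambda_u),
\]
is a Schur representation for each $u\in G^{(0)}$.

\begin{defn}
The \emph{full} algebra $F^p(G)$ is the completion of $\cC(G)$ for $\sup_\pi\|\pi(f)\|$, where $\pi$ runs over the Schur representations. The \emph{reduced} algebra $F^p_\red(G)$ is defined in the same way from the regular representations. In both cases an $m\times n$ matrix $(f_{ij})$ has norm
\[
\sup_\pi\bigl\|(\pi(f_{ij}))\colon\ell^p_n(E_\pi)\to\ell^p_m(E_\pi)\bigr\|.
\]
We write $F^p_*$ in statements that apply to both completions.
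\end{defn}

These seminorms are norms by Corollary~\ref{cor:endpoints}. A direct sum of sufficiently many representations realizes $F^p_*(G)$, with its matrix norms, on an $L^p$-space.

\subsection{Groupoid equivalences}

A \emph{$(G,H)$-equivalence} is a locally compact, locally Hausdorff space $Z$ with commuting free and proper actions of $G$ on the left and $H$ on the right, whose anchor maps $r$ and $s$ are open and induce homeomorphisms $Z/H\cong G^{(0)}$ and $G\backslash Z\cong H^{(0)}$. To say that the right action is free and proper means that $(z,\eta)\mapsto(z,z\eta)$ is a closed embedding of the fibered product $Z*H$ into $Z\times Z$, and similarly on the left.

An open set $U\subseteq K^{(0)}$ in a groupoid $K$ is \emph{full} if it meets every orbit. We give $K|_U=r^{-1}(U)\cap s^{-1}(U)$ the restricted Haar system. Then $\cC(K|_U)$ is the subalgebra $C_c(U)\,\cC(K)\,C_c(U)$ of $\cC(K)$, and the inclusion preserves $\|\cdot\|_{I,r}$ and $\|\cdot\|_{I,s}$.

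\subsection{Morita equivalence of Banach algebras}

\begin{defn}[\cite{Par09}]
A \emph{Morita equivalence} between Banach algebras $A$ and $B$ consists of Banach bimodules ${}_B\X_A$ and ${}_A\Y_B$, nondegenerate on both sides, and contractive balanced bimodule pairings ${}_A\langle\cdot,\cdot\rangle\colon\Y\times\X\to A$ and $\langle\cdot,\cdot\rangle_B\colon\X\times\Y\to B$. The pairings are required to be full, meaning that their ranges have dense span, and to satisfy
\[
\langle x,y\rangle_B\,x'=x\,{}_A\langle y,x'\rangle,\qquad y'\langle x,y\rangle_B={}_A\langle y',x\rangle\,y.
\]
\end{defn}

\begin{defn}[\cite{CZ}]
Let $1<p<\infty$, and let $A,B,\X,\Y$ be spaces of operators on $L^p$-spaces with the resulting matrix norms. A Morita equivalence is \emph{$p$-strong} if
\begin{enumerate}
\item the products, actions and pairings remain contractive when extended to matrices by matrix multiplication;
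\item $A$ has an approximate identity consisting of finite sums $\sum_i{}_A\langle y_i,x_i\rangle$ in which the row $(y_i)$ and the column $(x_i)$ have norm at most one, and symmetrically for $B$.
\end{enumerate}
\end{defn}

In \cite{CZ} the pairings are required to induce complete quotient maps on the $p$-Haagerup tensor products. This is equivalent to (2) by \cite[Theorem~2.15]{CZ}.

\subsection{Facts about $L^p$-spaces}

We use three known facts, in which $1\le p<\infty$.
\begin{enumerate}
\item[(L1)] The range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space \cite{BL}.
\item[(L2)] An ultraproduct of $L^p$-spaces is an $L^p$-space \cite{Hei}.
\item[(L3)] Let $\pi_0$ be a nondegenerate contractive representation of $C_0(X)$ on an $L^p$-space $E$. For each $\xi\in E$ and, if $p>1$, each $\eta\in E'$, there are positive Radon measures $\nu_\xi$ and $\mu_\eta$ on $X$, of masses $\|\xi\|^p$ and $\|\eta\|^q$, such that
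\[
\|\pi_0(b)\xi\|^p=\nu_\xi(|b|^p),\qquad \|\pi_0(a)'\eta\|^q=\mu_\eta(|a|^q).
\]
\end{enumerate}
For $p=2$, (L3) holds because $\pi_0$ is a $*$-representation. For $p\ne2$ we may take the underlying measure to be localizable. Then $\pi_0$ is multiplication by a $*$-homomorphism $\theta\colon C_0(X)\to L^\infty$ by \cite[Theorem~2.13]{BKM}, and we put $\nu_\xi(b)=\int\theta(b)|\xi|^p$ and $\mu_\eta(a)=\int\theta(a)|\eta|^q$.

\section{The linking groupoid and the reduced norm}\label{sec:link}

Let $Z$ be a $(G,H)$-equivalence, and let $Z^\op=\{z^{-1}:z\in Z\}$ be a copy of $Z$. The \emph{linking groupoid} is
\[
L=G\sqcup Z\sqcup Z^\op\sqcup H,\qquad L^{(0)}=G^{(0)}\sqcup H^{(0)}.
\]
Its multiplication extends the given products and actions. The product $yz^{-1}$ is the element of $G$ that takes $z$ to $y$, and $y^{-1}z$ is the element of $H$ that takes $y$ to $z$. Both $G^{(0)}$ and $H^{(0)}$ are full and clopen in $L^{(0)}$, with reductions $G$ and $H$.

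\begin{lem}[cf.\ \cite{Par09I,SW}]
$L$ has a Haar system that restricts to those of $G$ and $H$.
\end{lem}

\begin{proof}
For $u=r(z)$, give $L^u\cap Z=zH$ the measure
\[
\sigma^u(\phi)=\int_H\phi(z\eta)\,d\lambda^{s(z)}(\eta),
\]
and treat $Z^\op$ symmetrically. These measures have full support. Independence of $z$ and left invariance follow from left invariance on $G$ and $H$, by the calculation in \cite[Section~2]{SW}. Only continuity needs a comment, since \cite{SW} assumes that all spaces are second countable and Hausdorff.

Let $\phi\in C_c(V)$ and $\chi\in C_c(N)$, with $V,N\subseteq Z$ open and Hausdorff. Since the action is free and proper, $(z,\eta)\mapsto\chi(z)\phi(z\eta)$ is continuous with compact support on the open Hausdorff set $\{(z,\eta):z\in N,\ z\eta\in V\}$. By a partition of unity it is a finite sum of functions in spaces $C_c(N*W)$, with $W\subseteq H$ open and Hausdorff. Each summand extends to $C_c(N\times W)$, where it is a uniform limit of sums of elementary tensors supported in a fixed compact set. Hence $z\mapsto\chi(z)\sigma^{r(z)}(\phi)$ is continuous on $N$. As $\chi$ is arbitrary and $r\colon Z\to G^{(0)}$ is an open surjection, $u\mapsto\sigma^u(\phi)$ is continuous.
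\end{proof}

\begin{prop}[cf.\ \cite{SW,CDW}]\label{prop:red}
Let $U\subseteq K^{(0)}$ be full and open, and let $p\in[1,\infty]$. The inclusion $\cC(K|_U)\subseteq\cC(K)$ preserves the reduced norms of all matrices.
\end{prop}

\begin{proof}
Put $G=K|_U$. If $\zeta\in K$, then $\gamma\mapsto\gamma\zeta$ is a measure-preserving homeomorphism $K_{r(\zeta)}\to K_{s(\zeta)}$ that intertwines the regular representations. Since $U$ is full, only the units $u\in U$ are needed to compute reduced norms for $K$. For such $u$ and $f\in\cC(G)$, we have $(\Ind^K\delta_u)(f)=(\Ind^G\delta_u)(f)\oplus0$ on $L^p(G_u)\oplus_pL^p(K_u\setminus G_u)$.
\end{proof}

\section{Approximate identities}\label{sec:ai}

Fix a groupoid $K$ and a full open set $U\subseteq K^{(0)}$. The construction below is a variant of \cite[Proposition~2.10]{MRW}, normalized so that we control the factors as well as their product.

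\begin{defn}
A \emph{frame} for $(K,U)$ consists of nonnegative functions $\phi_i\in C_c(V_i)$, $1\le i\le n$, and a number $0<\delta\le1/n$, where each $V_i\subseteq s^{-1}(U)$ is open and Hausdorff and $\sum_i\lr(\phi_i)\le1$. We put
\[
\rho_i=\ls(\phi_i)+\delta,\qquad \psi_i=\phi_i\rho_i^{-1},\qquad e=\sum_i\phi_i*\psi_i^*.
\]
\end{defn}

Thus
\begin{equation}\label{eq:frame}
\sum_i\lr(\phi_i)=\sum_i\ls(\phi_i^*)\le1,\qquad \ls(\psi_i)=\lr(\psi_i^*)\le1.
\end{equation}
We have $e=e^*\ge0$, and $\|e\|_I\le1$ by \eqref{eq:fubini}. For $1<p<\infty$ we also put
\begin{equation}\label{eq:xy}
y_i=\phi_i\rho_i^{-1/p}=\phi_i^{1/q}\psi_i^{1/p},\qquad
x_i=\rho_i^{-1/q}\phi_i^*=(\psi_i^*)^{1/q}(\phi_i^*)^{1/p},
\end{equation}
so that $e=\sum_iy_i*x_i$.

\begin{prop}\label{prop:ai}
There is a net of frames whose elements $e_\alpha$ form a two-sided approximate identity for $(\cC(K),\|\cdot\|_I)$. If $V\subseteq s^{-1}(U)$ is open and Hausdorff, and $0\le f_0\in C_c(V)$ satisfies $\|f_0\|_{I,r}\le1$, then each frame can be chosen so that $f_0$ is the sum of some of the $\phi_i$.
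\end{prop}

\begin{proof}
Take $f_0=0$ if none is given. The indices are triples $\alpha=(C,N,\varepsilon)$, where $C\subseteq K^{(0)}$ is nonempty and compact, $N$ is an open neighborhood of $K^{(0)}$ in $K$, and $\varepsilon>0$. They are directed by increasing $C$ and decreasing $N$ and $\varepsilon$.

Fix $\alpha$. The open Hausdorff sets $W\subseteq s^{-1}(U)$ with $WW^{-1}\subseteq N$ cover $s^{-1}(U)$. By fullness and compactness, there are finitely many functions $\theta_j\ge0$, each in $C_c(W)$ for such a set $W$, such that $t=\sum_j\lr(\theta_j)$ has a positive minimum $c$ on $C$. Write $f_0$ as a finite sum of nonnegative functions of the same kind. Let the $\phi_i$ be these summands together with the functions
\[
\frac{1-\lr(f_0)}{\max\{c,t\}}\,\theta_j.
\]
Then $\sum_i\lr(\phi_i)\le1$, with equality on $C$, and $e$ vanishes outside $N$. By \eqref{eq:fubini},
\[
\lr(e)=\sum_i\lr\Bigl(\phi_i\,\frac{\ls(\phi_i)}{\ls(\phi_i)+\delta}\Bigr).
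\]
The Haar system has full support, so $\lambda_{s(\gamma)}(\phi_i)>0$ whenever $\phi_i(\gamma)>0$. Hence $\lr(e)$ increases to $1$ on $C$ as $\delta\downarrow0$. By Dini's theorem we can choose $\delta$ so that $\lr(e)\ge1-\varepsilon$ on $C$. This defines $e_\alpha$.

Now let $f\in C_c(O)$ with $O$ open and Hausdorff, let $D\subseteq O$ be a compact neighborhood of $\supp_Of$, and let $\varepsilon_0>0$. Because $K^{(0)}$ is Hausdorff, the sets
\begin{gather*}
\{(\eta,\gamma)\in K\times O: s(\eta)\ne r(\gamma)\text{ or }\eta\gamma\in\operatorname{int}D\},\\
\{(\eta,\gamma)\in K\times O: r(\eta)\ne r(\gamma),\text{ or }\eta^{-1}\gamma\in O\text{ and }|f(\eta^{-1}\gamma)-f(\gamma)|<\varepsilon_0\}
\end{gather*}
are open. They contain $K^{(0)}\times\supp_Of$ and $K^{(0)}\times D$, respectively. By the tube lemma, applied at each unit, they contain $N_0\times\supp_Of$ and $N_0\times D$ for some open $N_0\supseteq K^{(0)}$. For $\alpha\ge(r(D),N_0,\varepsilon_0)$ it follows that
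\[
|e_\alpha*f-f|\le\varepsilon_0(1+\|f\|_\infty)1_D.
\]
Since $\|1_D\|_I<\infty$, we get $\|e_\alpha*f-f\|_I\to0$. Linearity and the identity $f*e_\alpha=(e_\alpha*f^*)^*$ finish the proof.
\end{proof}

\begin{cor}\label{cor:endpoints}
For every groupoid $G$, the regular representations separate the points of $\cC(G)$. The full and reduced norms both equal $\|\cdot\|_{I,s}$ for $p=1$, and both equal $\|\cdot\|_{I,r}$ for $p=\infty$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:ai} to $(G,G^{(0)})$. In $L^1(G_u)$ we have $\|e_\alpha|_{G_u}\|\le1$ and
\[
(\Ind\delta_u)(f)(e_\alpha|_{G_u})=(f*e_\alpha)|_{G_u}\longrightarrow f|_{G_u}.
\]
This proves the first assertion. It also shows that the reduced norm for $p=1$ dominates $\|\cdot\|_{I,s}$, which dominates the full norm by \eqref{eq:schur}. For $p=\infty$, note that $(\Ind\delta_u)(f)$ is the transpose of the operator $(\Ind\delta_u)(\check f)$ on $L^1(G_u)$, where $\check f(\gamma)=f(\gamma^{-1})$.
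\end{proof}

\section{A H\"older inequality for Schur representations}\label{sec:holder}

Throughout this section $1<p<\infty$.

\subsection{Weights with nearly constant marginals}

In the next lemma, $S$ should be thought of as the edge set of a measurable bipartite graph. We find a nearly biregular weighted subgraph by choosing a set of vertices of almost minimal expansion, on which Hall's condition then holds. The separation argument is of the kind used by Strassen \cite{Str}.

Let $(S,\omega)$, $(X,\mu)$ and $(X,\nu)$ be finite measure spaces with $\omega\neq0$. Let $r,s\colon S\to X$ be measurable maps with $r_*\omega\ll\mu$ and $s_*\omega\ll\nu$. For bounded measurable $f$ on $S$, put
\[
Rf=\frac{d\,r_*(f\omega)}{d\mu},\qquad Tf=\frac{d\,s_*(f\omega)}{d\nu}.
\]

\begin{lem}\label{lem:hall}
For every $\theta>1$ there are measurable sets $A,B\subseteq X$ and a bounded measurable function $f\ge0$, vanishing outside $r^{-1}(A)\cap s^{-1}(B)$, such that $\omega(f)>0$ and
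\[
\mu(A)\|Rf\|_{L^\infty(\mu)}\le\theta\,\omega(f),\qquad \nu(B)\|Tf\|_{L^\infty(\nu)}\le\theta\,\omega(f).
\]
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)/(1-\varepsilon)\le\theta$. After replacing $S$ by $s^{-1}\{T1\le n\}$ for a large $n$, we may assume that $T1\le n$. Choose $c>0$ such that $A_0=\{R1\ge c\}$ has positive measure. For measurable $A\subseteq A_0$, put $N(A)=\{T1_{r^{-1}(A)}>0\}$. Modulo null sets, this is the smallest set $B$ with $r^{-1}(A)\subseteq s^{-1}(B)$. We have
\[
c\,\mu(A)\le\omega(r^{-1}(A))\le n\,\nu(N(A)),
\]
and hence
\[
\kappa=\inf\{\nu(N(A))/\mu(A):A\subseteq A_0,\ \mu(A)>0\}>0.
\]
Fix $A\subseteq A_0$ of positive measure such that $B=N(A)$ satisfies $\nu(B)\le(1+\varepsilon)\kappa\mu(A)$. Put $S'=r^{-1}(A)\cap s^{-1}(B)$, which is conull in $r^{-1}(A)$.

Let $Q\subseteq L^1_{\mathbb R}(A,\mu)\oplus L^1_{\mathbb R}(B,\nu)$ be the convex cone of pairs $(g,h)$ such that $g\le Rf$ and $h\ge Tf$ for some bounded $f\ge0$ vanishing outside $S'$. We claim that the pair of constant functions $(\kappa,1)$ lies in the closure of $Q$. If not, the Hahn--Banach theorem gives real $a\in L^\infty(A,\mu)$ and $b\in L^\infty(B,\nu)$ such that
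\[
\int ag\,d\mu\le\int bh\,d\nu\quad\text{for }(g,h)\in Q,\qquad \kappa\int a\,d\mu>\int b\,d\nu.
\]
The pairs arising from $f=0$ show that $a,b\ge0$. The pairs $(Rf,Tf)$ show that $a\circ r\le b\circ s$ almost everywhere on $S'$. For $t>0$ we therefore have $N(\{a>t\})\subseteq\{b>t\}$ modulo null sets, so $\kappa\mu\{a>t\}\le\nu\{b>t\}$. Integrating over $t$ contradicts the strict inequality and proves the claim.

Consequently there is a bounded $f_0\ge0$, vanishing outside $S'$, with
\[
\int_A(\kappa-Rf_0)_+\,d\mu+\int_B(Tf_0-1)_+\,d\nu<\varepsilon\kappa\mu(A).
\]
Put
\[
f_1=f_0\cdot\bigl(\min\{1,\kappa/Rf_0\}\circ r\bigr),\qquad f=f_1\cdot\bigl(\min\{1,1/Tf_1\}\circ s\bigr).
\]
Then $Rf\le Rf_1=\min\{Rf_0,\kappa\}\le\kappa$ and $Tf=\min\{Tf_1,1\}\le1$. Since $Tf_1\le Tf_0$,
\[
\omega(f)=\kappa\mu(A)-\int_A(\kappa-Rf_0)_+\,d\mu-\int_B(Tf_1-1)_+\,d\nu\ge(1-\varepsilon)\kappa\mu(A).
\]
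Both required inequalities follow.
\end{proof}

\subsection{From norm estimates to pointwise estimates}

\begin{prop}\label{prop:pointwise}
Let $m$ be a linear functional on $\cC(G)$, and let $\mu,\nu$ be finite positive Radon measures on $G^{(0)}$. Suppose that
\begin{equation}\label{eq:local}
|m(afb)|\le\bigl(\mu(|a|^q)\|f\|_{I,r}\bigr)^{1/q}\bigl(\nu(|b|^p)\|f\|_{I,s}\bigr)^{1/p}
\end{equation}
whenever $a,b\in C_c(G^{(0)})$ and $f\in C_c(V)$ with $V$ small. Then
\[
|m(f)|\le\mu(\lr(g))^{1/q}\,\nu(\ls(h))^{1/p}
\]
for all $f\in\cC(G)$ and all nonnegative $g,h\in\mathcal B_c(G)$ with $|f|\le g^{1/q}h^{1/p}$.
\end{prop}

\begin{proof}
Fix a small open set $V$. By \eqref{eq:local}, $m$ is bounded on $C_c(V)$ for the supremum norm. It is therefore given there by a complex Radon measure $m_V$. Put $\omega=|m_V|$.

\emph{Step 1: Borel functions.} Let $A,B\subseteq G^{(0)}$ be Borel, and let $f\ge0$ be a bounded Borel function on $V$ that vanishes outside $r^{-1}(A)\cap s^{-1}(B)$. We claim that
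\begin{equation}\label{eq:borel}
\omega(f)\le\bigl(\mu(A)\|f\|_{I,r}\bigr)^{1/q}\bigl(\nu(B)\|f\|_{I,s}\bigr)^{1/p}.
\end{equation}
For $a,b\ge0$ and $0\le k\in C_c(V)$, the number $\omega(akb)$ is the supremum of $|m(ak'b)|$ over $k'\in C_c(V)$ with $|k'|\le k$. So \eqref{eq:local} holds for nonnegative functions with $\omega$ in place of $m$.

By Lusin's theorem and monotonicity of the right side of \eqref{eq:borel}, we may assume that $f=1_Dk$, where $0\le k\in C_c(V)$ and $D\subseteq V\cap r^{-1}(A)\cap s^{-1}(B)$ is compact. Let $\chi$ run through the downward directed family of functions in $C_c(V)$ with $1_D\le\chi\le1$. By regularity of each $\lambda^u$, the continuous functions $\lr(\chi k)$ decrease pointwise to $\lr(f)$. For $t>\|f\|_{I,r}$, the compact sets $\{\lr(\chi k)\ge t\}$ thus have empty intersection, so one of them is empty. Hence $\|\chi k\|_{I,r}\downarrow\|f\|_{I,r}$, and likewise $\|\chi k\|_{I,s}\downarrow\|f\|_{I,s}$.

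If $a\ge1_{r(D)}$ and $b\ge1_{s(D)}$, then $\omega(f)\le\omega(a(\chi k)b)$. Apply \eqref{eq:local} and take the infimum over $\chi$, $a$ and $b$. By regularity of $\mu$ and $\nu$, this gives \eqref{eq:borel}.

In particular, $r_*\omega\ll\mu$ and $s_*\omega\ll\nu$. Thus $\omega(f)$ does not change if we set $f$ equal to zero on the range fibers over a $\mu$-null set and on the source fibers over a $\nu$-null set. It follows that \eqref{eq:borel} remains true with $\|f\|_{I,r}$ and $\|f\|_{I,s}$ replaced by $\|\lr(f)\|_{L^\infty(\mu)}$ and $\|\ls(f)\|_{L^\infty(\nu)}$.

\emph{Step 2: densities.} Define finite Borel measures on $V$ by
\[
\sigma_r(f)=\mu(\lr(f)),\qquad\sigma_s(f)=\nu(\ls(f)).
\]
Let $w_r$ and $w_s$ be the densities of their absolutely continuous parts with respect to $\omega$. We claim that $w_r^{1/q}w_s^{1/p}\ge1$ holds $\omega$-almost everywhere.

Suppose not. Then there are $c,d>0$ with $c^{1/q}d^{1/p}<1$ such that $\{w_r\le c,\ w_s\le d\}$ has positive $\omega$-measure. Remove an $\omega$-null set that carries both singular parts. This leaves a Borel set $S$ with $\omega(S)>0$ on which $\sigma_r\le c\,\omega$ and $\sigma_s\le d\,\omega$. Choose $\theta>1$ with $\theta c^{1/q}d^{1/p}<1$, and let $A,B,f$ be given by Lemma~\ref{lem:hall} for $(S,\omega|_S)$. For every Borel set $A'\subseteq G^{(0)}$,
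\[
\int_{A'}\lr(f)\,d\mu=\sigma_r(1_{A'}f)\le c\,\omega(1_{A'}f)=c\int_{A'}Rf\,d\mu.
\]
So $\lr(f)\le c\,Rf$ holds $\mu$-almost everywhere. In the same way $\ls(f)\le d\,Tf$ holds $\nu$-almost everywhere. Step 1 now gives $\omega(f)\le\theta c^{1/q}d^{1/p}\omega(f)$, which is impossible because $\omega(f)>0$.

By the claim and H\"older's inequality, every Borel set $S\subseteq V$ satisfies
\begin{equation}\label{eq:piece}
\int_Sg^{1/q}h^{1/p}\,d\omega\le\int_S(gw_r)^{1/q}(hw_s)^{1/p}\,d\omega\le\mu(\lr(1_Sg))^{1/q}\,\nu(\ls(1_Sh))^{1/p}.
\end{equation}

\emph{Step 3: gluing.} Write $f\in\cC(G)$ as $\sum_{k=1}^nf_k$, with $f_k\in C_c(V_k)$ and $V_k$ small. Put $S_k=V_k\setminus\bigcup_{j<k}V_j$. The measures $m_{V_j}$ and $m_{V_k}$ agree on $V_j\cap V_k$ by uniqueness in the Riesz representation theorem. Therefore $m(f_j)=\sum_k\int_{S_k}f_j\,dm_{V_k}$ for each $j$, and so
\[
m(f)=\sum_k\int_{S_k}f\,dm_{V_k}.
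\]
Apply \eqref{eq:piece} to each term and H\"older's inequality to the sum. Since the $S_k$ are disjoint, this proves the proposition.
\end{proof}

\subsection{Matrix coefficients}

The first part of the next lemma is a standard argument; compare \cite{GT}.

\begin{lem}\label{lem:essential}
Let $\pi$ be a Schur representation of $G$ on $E$, and let $E_0$ be the closed span of $\pi(\cC(G))E$. There is a contractive projection $P$ onto $E_0$ with $\pi(f)=P\pi(f)P$ for all $f$. There is also a nondegenerate contractive representation $\pi_0$ of $C_0(G^{(0)})$ on the $L^p$-space $E_0$ such that $\pi(afb)=\pi_0(a)\pi(f)\pi_0(b)$ on $E_0$.
\end{lem}

\begin{proof}
Take $(e_\alpha)$ from Proposition~\ref{prop:ai} for $(G,G^{(0)})$. Since $E$ is reflexive, the contractions $\pi(e_\alpha)$ have a weak operator cluster point $P$. It maps into $E_0$, is the identity on $E_0$, and satisfies $\pi(f)P=\pi(f)$. By (L1), $E_0$ is an $L^p$-space.

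We have $\|\pi(ae_\alpha)\|\le\|a\|_\infty$ and $\pi(ae_\alpha)\pi(f)\to\pi(af)$. Hence $\pi(ae_\alpha)$ converges strongly on $E_0$ to an operator $\pi_0(a)$ of norm at most $\|a\|_\infty$ with $\pi_0(a)\pi(f)=\pi(af)$. This identity makes $\pi_0$ a nondegenerate representation. Finally, $(fb)*g=f*(bg)$ gives $\pi(fb)=\pi(f)\pi_0(b)$ on $E_0$.
\end{proof}

\begin{thm}[H\"older inequality]\label{thm:holder}
Let $\pi$ be a Schur representation of $G$ on $E$. To each $\eta\in E'$ and each $\xi\in E$ one can assign positive Radon measures $\mu_\eta$ and $\nu_\xi$ on $G^{(0)}$, of masses at most $\|\eta\|^q$ and $\|\xi\|^p$, such that
\[
|\langle\eta,\pi(f)\xi\rangle|\le\mu_\eta(\lr(g))^{1/q}\,\nu_\xi(\ls(h))^{1/p}
\]
whenever $f\in\cC(G)$, $0\le g,h\in\mathcal B_c(G)$ and $|f|\le g^{1/q}h^{1/p}$.
\end{thm}

\begin{proof}
Use Lemma~\ref{lem:essential}, and let $\mu_\eta$ and $\nu_\xi$ be the measures that (L3) assigns to $\eta|_{E_0}$ and $P\xi$. Then
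\[
|\langle\eta,\pi(afb)\xi\rangle|\le\|\pi_0(a)'(\eta|_{E_0})\|\,\|\pi(f)\|\,\|\pi_0(b)P\xi\|.
\]
By \eqref{eq:schur}, the functional $f\mapsto\langle\eta,\pi(f)\xi\rangle$ satisfies \eqref{eq:local}. Now apply Proposition~\ref{prop:pointwise}.
\end{proof}

Suppose that $(f_{ij})$ is a finite matrix over $\cC(G)$ and that $|f_{ij}|\le g_{ij}^{1/q}h_{ij}^{1/p}$ with $0\le g_{ij},h_{ij}\in\mathcal B_c(G)$. H\"older's inequality for the sum over $(i,j)$ gives
\begin{equation}\label{eq:matrix}
\Bigl|\sum_{i,j}\langle\eta_i,\pi(f_{ij})\xi_j\rangle\Bigr|\le
\Bigl(\sum_i\mu_{\eta_i}\Bigl(\sum_j\lr(g_{ij})\Bigr)\Bigr)^{1/q}
\Bigl(\sum_j\nu_{\xi_j}\Bigl(\sum_i\ls(h_{ij})\Bigr)\Bigr)^{1/p}.
\end{equation}
The following is an immediate consequence.

\begin{cor}[Weighted Schur test]\label{cor:test}
If in addition $\sum_j\lr(g_{ij})\le1$ for all $i$ and $\sum_i\ls(h_{ij})\le1$ for all $j$, then $(f_{ij})$ has norm at most one over $F^p(G)$, and hence also over $F^p_\red(G)$.
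\end{cor}

\begin{rem}
Give a matrix over $\cC(G)$ the $I$-norm of the groupoid $G\times(\mathbb N\times\mathbb N)$. Taking $g_{ij}=h_{ij}=|f_{ij}|$ shows that Schur representations are $I$-norm contractive on all matrices. Conversely, let $\pi$ have this property. The $m\times n$ matrix with all entries equal to $f$ gives
\[
m^{1/p}n^{1/q}\|\pi(f)\|\le\max\{n\|f\|_{I,r},\,m\|f\|_{I,s}\},
\]
and \eqref{eq:schur} follows on letting $m/n\to\|f\|_{I,r}/\|f\|_{I,s}$. Thus the Schur representations are exactly the $p$-completely $I$-norm contractive ones. For \'etale groupoids, compare \cite{GL}.
\end{rem}

\section{Morita equivalence for the full and reduced algebras}\label{sec:morita}

The next theorem generalizes the full-clopen reduction theorem of \cite[Section~5]{CDW}.

\begin{thm}[Full open reduction]\label{thm:reduction}
Let $K$ be a groupoid, let $U\subseteq K^{(0)}$ be full and open, and put $G=K|_U$. For every $p\in[1,\infty]$, the inclusion $\cC(G)\subseteq\cC(K)$ extends to an isometric homomorphism $F^p(G)\to F^p(K)$. For $1<p<\infty$ it preserves the norms of all matrices.
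\end{thm}

\begin{proof}
Corollary~\ref{cor:endpoints} covers the endpoints, so let $1<p<\infty$. Schur representations of $K$ restrict to Schur representations of $G$, so the inclusion is contractive on matrices. For the reverse inequality, fix a Schur representation $\pi$ of $G$ on $E$. Given a frame for $(K,U)$, take $x_i,y_i$ as in \eqref{eq:xy}. Then $x_i*f*y_j\in\cC(G)$ for all $f\in\cC(K)$, and we define
\[
\Psi\colon\cC(K)\to B(\ell^p_n(E)),\qquad \Psi(f)=\bigl(\pi(x_i*f*y_j)\bigr)_{i,j}.
\]

\emph{Step 1: $\Psi$ satisfies the Schur bound.} Fix unit vectors $\xi=(\xi_j)\in\ell^p_n(E)$ and $\eta=(\eta_i)\in\ell^q_n(E')$, and put $m(f)=\langle\eta,\Psi(f)\xi\rangle$. Using the measures on $U$ from Theorem~\ref{thm:holder}, define positive Radon measures on $K^{(0)}$ by
\[
\mu(a)=\sum_i\mu_{\eta_i}\bigl(\lr(\psi_i^*a)\bigr),\qquad \nu(b)=\sum_j\nu_{\xi_j}\bigl(\ls(b\psi_j)\bigr).
\]
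Both have mass at most one by \eqref{eq:frame}.

Let $a,b\in C_c(K^{(0)})$, and let $f\in C_c(V)$ with $V\subseteq K$ small. The functions $g=|a|^q|f|$ and $h=|f||b|^p$ lie in $C_c(V)$, and $|afb|=g^{1/q}h^{1/p}$. By \eqref{eq:xy} and H\"older's inequality in the convolution integrals,
\[
|x_i*(afb)*y_j|\le g_{ij}^{1/q}h_{ij}^{1/p},\qquad g_{ij}=\psi_i^**g*\phi_j,\quad h_{ij}=\phi_i^**h*\psi_j.
\]
Here $g_{ij},h_{ij}\in\cC(G)$. By \eqref{eq:fubini} and \eqref{eq:frame},
\[
\sum_j\lr(g_{ij})\le\|f\|_{I,r}\,\lr(\psi_i^*|a|^q),\qquad \sum_i\ls(h_{ij})\le\|f\|_{I,s}\,\ls(|b|^p\psi_j).
\]
So \eqref{eq:matrix} shows that $m,\mu,\nu$ satisfy \eqref{eq:local} on $K$. For arbitrary $f\in\cC(K)$, apply Proposition~\ref{prop:pointwise} with both majorants equal to $|f|$. Taking the supremum over $\xi$ and $\eta$, we obtain
\begin{equation}\label{eq:Psi}
\|\Psi(f)\|\le\|f\|_{I,r}^{1/q}\|f\|_{I,s}^{1/p}\le\|f\|_I.
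\end{equation}

\emph{Step 2: the induced representation.} Let $\Psi_\alpha$ be the maps attached to the net of frames in Proposition~\ref{prop:ai}. Since $\sum_ky_k*x_k=e_\alpha$, we have $\Psi_\alpha(f)\Psi_\alpha(f')=\Psi_\alpha(f*e_\alpha*f')$. By \eqref{eq:Psi},
\[
\|\Psi_\alpha(f)\Psi_\alpha(f')-\Psi_\alpha(f*f')\|\le\|f\|_I\,\|e_\alpha*f'-f'\|_I\longrightarrow0.
\]
Choose an ultrafilter $\mathcal U$ on the index set that contains all tails. The ultraproduct $\widehat\pi(f)=(\Psi_\alpha(f))_{\mathcal U}$ is then multiplicative. By (L2) and \eqref{eq:Psi}, it is a Schur representation of $K$.

\emph{Step 3: recovering the norm of $\pi$.} Let $0\le d\in\cC(G)$ with $\|d\|_I\le1$. The functions $d*y_i$ and $x_i*d$ lie in $\cC(G)$, and
\[
d*y_i\le(d*\phi_i)^{1/q}(d*\psi_i)^{1/p},\qquad x_i*d\le(\psi_i^**d)^{1/q}(\phi_i^**d)^{1/p}.
\]
By \eqref{eq:fubini}, \eqref{eq:frame} and Corollary~\ref{cor:test}, the row $R_\alpha=(\pi(d*y_i))_i$ and the column $C_\alpha=(\pi(x_i*d))_i$ are contractions. For $f\in\cC(G)$,
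\[
R_\alpha\Psi_\alpha(f)C_\alpha=\pi(d*e_\alpha*f*e_\alpha*d)\longrightarrow\pi(d*f*d)
\]
in norm. Hence $\|\pi(d*f*d)\|\le\lim_{\mathcal U}\|\Psi_\alpha(f)\|=\|\widehat\pi(f)\|$. Let $d$ run through the approximate identity that Proposition~\ref{prop:ai} gives for $(G,G^{(0)})$. We conclude that
\[
\|\pi(f)\|\le\|\widehat\pi(f)\|\le\|f\|_{F^p(K)}.
\]
For a matrix over $\cC(G)$, use the same argument with diagonal sums of copies of $R_\alpha$ and $C_\alpha$. Taking the supremum over $\pi$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $Z$ be a $(G,H)$-equivalence with linking groupoid $L$, and let $p\in[1,\infty]$. The closures $\X$ of $\cC(Z^\op)$ and $\Y$ of $\cC(Z)$ in $F^p_*(L)$ form a Morita equivalence between $F^p_*(G)$ and $F^p_*(H)$, for both the full and the reduced completions. It is $p$-strong if $1<p<\infty$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:red} and Theorem~\ref{thm:reduction} identify $F^p_*(G)$ and $F^p_*(H)$ with the closures of $\cC(G)$ and $\cC(H)$ in $F^p_*(L)$. For $1<p<\infty$ the matrix norms agree as well. Define the actions and pairings by multiplication in $F^p_*(L)$. The algebraic identities and the norm inequalities, including those for matrices, then hold automatically.

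Apply Proposition~\ref{prop:ai} to $(L,H^{(0)})$, and let $c$ be the indicator function of $G^{(0)}$. Then $c\phi_i\in\cC(Z)$ and $\psi_i^*c\in\cC(Z^\op)$. The elements
\[
ce_\alpha c=\sum_i(c\phi_i)*(\psi_i^*c)\in\cC(G)
\]
have $I$-norm at most one. They form a left approximate identity for $\cC(G)$ and $\cC(Z)$, and a right approximate identity for $\cC(G)$ and $\cC(Z^\op)$. So $F^p_*(G)$ acts nondegenerately on $\X$ and $\Y$. For $f\in\cC(G)$, the sums $\sum_i(c\phi_i)*((\psi_i^*c)*f)$ converge to $f$, so the pairing with values in $F^p_*(G)$ is full.

If $1<p<\infty$, then $ce_\alpha c=\sum_i(cy_i)*(x_ic)$. The row $(cy_i)$ and the column $(x_ic)$ have norm at most one by \eqref{eq:frame}, \eqref{eq:xy} and Corollary~\ref{cor:test} for $L$. Interchanging $G$ and $H$ gives the remaining conditions.
\end{proof}

Taking $Z=G$ shows in particular that the Morita equivalence class of $F^p_*(G)$ does not depend on the Haar system.

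\section{A counterexample for the $I$-norm completion}\label{sec:counter}

Let $F^p_I(G)$ be the completion of $\cC(G)$ defined by all $I$-norm contractive representations on $L^p$-spaces. Let $\Gamma=\mathbb Q_2\rtimes\mathbb Z$, where the generator $t$ of $\mathbb Z$ acts on the $2$-adic numbers by multiplication by $2$. Let $H=\Gamma\times(\mathbb N\times\mathbb N)$ be its product with the pair groupoid, with the Haar system given by left Haar measure and counting measure. The space $\Gamma\times\mathbb N$ is a $(\Gamma,H)$-equivalence.

\begin{thm}\label{thm:counter}
For every $p\in[1,\infty]$, the algebras $A=F^p_I(\Gamma)$ and $B=F^p_I(H)$ are not Morita equivalent.
\end{thm}

\begin{proof}
The dual of an $L^1$-space is an $L^\infty$-space, and the dual of an $L^\infty$-space is an $L^1$-space. So $f\mapsto\check f$ identifies $F^\infty_I$ with the opposite algebra of $F^1_I$, and we may assume that $p<\infty$.

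For $k,n\in\mathbb Z$, let $u_{k,n}\in C_c(\Gamma)$ be the indicator function of the coset $t^k(2^n\mathbb Z_2)$, divided by its left Haar measure. Then
\begin{equation}\label{eq:u}
u_{k,n}*u_{l,m}=u_{k+l,\min\{n-l,m\}},\qquad\|u_{k,n}\|_{I,r}=1,\qquad\|u_{k,n}\|_{I,s}=2^{-k}.
\end{equation}
As $n\to\infty$, the idempotents $u_{0,n}$ form an approximate identity for the $I$-norm. Write $\me_{ij}$ for the matrix units, so that $C_c(H)$ is spanned by the elements $f\otimes\me_{ij}$.

\emph{Step 1: $\|u_{k,0}\otimes\me_{11}\|_B\le2^{-k/p}$ for all $k\in\mathbb Z$.} Let $\pi$ be an $I$-norm contractive representation of $C_c(H)$ on an $L^p$-space. Put $u=u_{k,0}$ and $c=u_{0,|k|}$, so that $c*u=u=u*c$. Choose positive integers $m,n$ with $m/n=2^k$, and put $d=\max\{m,n\}$. The idempotents $\pi(c\otimes\me_{ii})$, $i\le d$, define a contractive representation of $\ell^\infty_d$. By (L1) and (L3), the sum of their ranges $E_i$ is an $\ell^p$-direct sum. The operator $v_i=\pi(c\otimes\me_{i1})$ maps $E_1$ isometrically onto $E_i$, with inverse $\pi(c\otimes\me_{1i})$.

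The element $F=\sum_{i\le m,\,j\le n}u\otimes\me_{ij}$ has $\|F\|_I=n$. For $\xi\in E_1$,
\[
\pi(F)\sum_{j\le n}v_j\xi=n\sum_{i\le m}v_i\,\pi(u\otimes\me_{11})\xi.
\]
Taking norms gives $m^{1/p}\|\pi(u\otimes\me_{11})\xi\|\le n^{1/p}\|\xi\|$. Since $u=u*c$, the estimate follows.

\emph{Step 2: $A$ maps onto $D=\mathbb C[\tau]/(\tau^2)$.} Let $\Delta$ be the modular function of $\Gamma$, so that $\|f\|_{I,s}=\int|f|\Delta^{-1}$. For $0\le\operatorname{Re}z\le1$, the character $\chi_z(f)=\int f\Delta^{-z}$ is $I$-norm contractive by H\"older's inequality. It is therefore contractive on $A$. By Cauchy's estimate, the homomorphism
\[
\varphi(f)=\chi_{1/2}(f)+\tau\,\frac{d}{dz}\Big|_{z=1/2}\chi_z(f)
\]
extends continuously to $A$. It is surjective because $\chi_z(u_{k,0})=2^{-kz}$.

\emph{Step 3: an induced module.} Suppose that $({}_B\X_A,{}_A\Y_B)$ is a Morita equivalence. Identify $C_c(\Gamma)$ with $C_c(\Gamma)\otimes\me_{11}$, and let $B_1$ be its closure in $B$. Let $\X_1$ be the closed span of all $(f\otimes\me_{1j})\X$, and let $\Y_1$ be the closed span of all $\Y(f\otimes\me_{j1})$. Then $\langle\X_1,\Y_1\rangle_B$ has dense span in $B_1$. The products $(f\otimes\me_{i1})*(g\otimes\me_{1j})$ have dense span in $B$, so ${}_A\langle\Y_1,\X_1\rangle$ has dense span in $A$.

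For $x\in\X_1$, define $T_x\colon\Y_1\to D$ by $T_x(y)=\varphi({}_A\langle y,x\rangle)$. Let $M$ be the closure of $\{T_x:x\in\X_1\}$ in the operator norm. The algebra $B_1$ acts contractively on $M$ by $(bT)(y)=T(yb)$, and $bT_x=T_{bx}$. The Morita identities give
\begin{equation}\label{eq:rank}
\langle x,y\rangle_B\,T=T(y)\,T_x\qquad(x\in\X_1,\ y\in\Y_1,\ T\in M).
\end{equation}
These operators have rank at most two, so $B_1$ acts by compact operators.

In particular, the $u_{0,n}$ act as idempotents of finite rank. Their ranges increase with $n$, and they converge strongly to the identity. They all have the same rank, since
\[
u_{1,n}*u_{-1,n+1}=u_{0,n+1},\qquad u_{-1,n+1}*u_{1,n}=u_{0,n}.
\]
Hence $M$ is finite dimensional and every $u_{0,n}$, $n\in\mathbb Z$, acts as the identity. By \eqref{eq:u}, there is an invertible operator $w$ on $M$ such that $u_{k,n}$ acts as $w^k$.

If $f\in C_c(\Gamma)$ and $n$ is sufficiently negative, then $f*u_{0,n}$ is a linear combination of the $u_{k,n}$. So the image of $B_1$ is spanned by the powers of $w$. By Step 1, all integer powers of $2^{1/p}w$ are contractions, so $w$ is diagonalizable. Thus the image of $B_1$ contains no nonzero nilpotent operator.

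On the other hand, by fullness some $T_x(y)$ is invertible in $D$. After multiplying $x$ by an element of $A$, we may assume that $T_x(y)=1$. Choose $a\in A$ with $\varphi(a)=\tau$. By \eqref{eq:rank}, the element $\langle xa,y\rangle_B\in B_1$ acts as $T\mapsto\tau\,T(y)\,T_x$. This operator has square zero and does not annihilate $T_x$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

Morita equivalence preserves $K$-theory \cite{Par09}. So all the equivalences in this section, like those of Theorem~\ref{thm:main}, induce isomorphisms of $K$-groups.

\subsection{Groupoid $C^*$-algebras}

We first check that the case $p=2$ of Theorem~\ref{thm:main} concerns the same algebras as Renault's theorem.

\begin{prop}\label{prop:two}
The Schur representations on Hilbert spaces are exactly the $I$-norm contractive $*$-representations. Hence $F^2(G)=C^*(G)$.
\end{prop}

\begin{proof}
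An $I$-norm contractive $*$-representation satisfies $\|\pi(f)\|^2\le\|f^**f\|_I\le\|f\|_{I,r}\|f\|_{I,s}$.

Conversely, let $\pi$ be a Schur representation. The projection in Lemma~\ref{lem:essential} is orthogonal, so we may assume that $\pi$ is nondegenerate. Extend $\pi_0$ to a unital $*$-representation of $C_0(G^{(0)})+\mathbb C1$. It suffices to prove $\pi(f^*)=\pi(f)^*$ when $0\le f\in C_c(V)$, with $V$ open and Hausdorff and $\|f\|_I\le1$.

Choose frames for $(G,G^{(0)})$ as in Proposition~\ref{prop:ai}, with $f=\sum_{i\in J}\phi_i$. For $p=2$ we have $x_i=y_i^*$. The row $R=(\pi(y_i))$ and the column $C=(\pi(y_i^*))$ are contractions by Corollary~\ref{cor:test}, so
\[
\|C\xi-R^*\xi\|^2\le2\|\xi\|^2-2\operatorname{Re}\langle\pi(e_\alpha)\xi,\xi\rangle\longrightarrow0.
\]
Since $\phi_i=y_i\rho_i^{1/2}$,
\[
\bigl(\pi(f^*)-\pi(f)^*\bigr)\xi=\sum_{i\in J}\pi_0(\rho_i^{1/2})\bigl(\pi(y_i^*)-\pi(y_i)^*\bigr)\xi.
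\]
As $\sum_{i\in J}\rho_i\le\ls(f)+n\delta\le2$, this vector has norm at most $\sqrt2\,\|C\xi-R^*\xi\|$. It is therefore zero.
\end{proof}

\subsection{Transformation groupoids}

Let $1\le p<\infty$, and let a locally compact group $\Gamma$ with modular function $\Delta$ act on a locally compact Hausdorff space $X$. The full crossed product $F^p(\Gamma,C_0(X))$ is defined by the covariant pairs $(\pi_0,v)$ on $L^p$-spaces in which $\pi_0$ is nondegenerate and contractive and $v$ is strongly continuous and isometric; see \cite{Phi}. For the reduced crossed product we use the regular pairs on $L^p(\Gamma)$ induced from the points of $X$.

Realize $\Gamma\ltimes X$ as $X\times\Gamma$, with $r(x,t)=x$ and $s(x,t)=t^{-1}x$. Then
\[
\lambda^x(f)=\int f(x,t)\,dt,\qquad\lambda_x(f)=\int f(tx,t)\Delta(t)^{-1}\,dt.
\]

\begin{prop}\label{prop:crossed}
The map $f\mapsto\Delta^{-1/p}f$ extends to an isometric isomorphism $F^p_*(\Gamma\ltimes X)\cong F^p_*(\Gamma,C_0(X))$.
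\end{prop}

\begin{proof}
Put $f_t=f(\cdot,t)$. A covariant pair gives the representation $\pi(f)=\int\pi_0(f_t)v_t\Delta(t)^{-1/p}\,dt$. For the regular pair at $x$, multiplication by $\Delta^{-1/p}$ is an isometry of $L^p(\Gamma,\Delta^{-1}dt)$ onto $L^p(\Gamma,dt)$ that intertwines $\Ind\delta_x$ with $\pi$. This settles the reduced case.

For a general pair, (L3) and covariance give
\[
|\langle\eta,\pi_0(f_t)v_t\xi\rangle|\le\mu_\eta(|f_t|)^{1/q}\,\nu_\xi\bigl(|f_t(t\,\cdot)|\bigr)^{1/p},
\]
where the first factor is read as $\|\eta\|$ if $p=1$. By H\"older's inequality in $t$, $\pi$ is a Schur representation. Together with Corollary~\ref{cor:endpoints} and the reduced case, this settles $p=1$.

Finally, let $p>1$ and let $\pi$ be a Schur representation. By Lemma~\ref{lem:essential} we may take it to be nondegenerate. Theorem~\ref{thm:holder} with $g=|f|\Delta^{-1/p}$ and $h=|f|\Delta^{1/q}$ gives
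\[
\|\pi(f)\|\le\int\|f_t\|_\infty\Delta(t)^{-1/p}\,dt.
\]
So $\Delta^{-1/p}f\mapsto\pi(f)$ extends to a nondegenerate contractive representation of $L^1(\Gamma,C_0(X))$. This algebra has a contractive approximate identity, so the representation extends contractively to its multipliers. The images of $C_0(X)$ and $\Gamma$ form a covariant pair whose integrated form is the given representation.
\end{proof}

\begin{thm}[$L^p$ symmetric imprimitivity for locally compact groups]
Let locally compact groups $\Gamma$ and $\Lambda$ have commuting free and proper actions on a locally compact Hausdorff space $Z$, on the left and on the right. For $1\le p<\infty$, the algebras $F^p_*(\Gamma,C_0(Z/\Lambda))$ and $F^p_*(\Lambda,C_0(\Gamma\backslash Z))$ are Morita equivalent. In particular, if $\Lambda$ is a closed subgroup of $\Gamma$, then $F^p_*(\Gamma,C_0(\Gamma/\Lambda))$ is Morita equivalent to $F^p_*(\Lambda)$.
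\end{thm}

\begin{proof}
The space $Z$ is an equivalence between the two transformation groupoids \cite[Example~2.33]{Will}. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:crossed}. For the last assertion take $Z=\Gamma$.
\end{proof}

\subsection{Twisted groupoids}

A \emph{twist} over $G$ is a locally trivial central extension $G^{(0)}\times\mathbb T\to\Sigma\to G$. The Haar system of $G$ and normalized Haar measure on $\mathbb T$ give a Haar system on $\Sigma$. The twisted convolution algebra $\cC(G;\Sigma)$ is the range of the projection
\[
(Qf)(\sigma)=\int_{\mathbb T}\bar z f(z\sigma)\,dz
\]
on $\cC(\Sigma)$. Define $F^p(G;\Sigma)$ by the representations of $\cC(G;\Sigma)$ on $L^p$-spaces that satisfy \eqref{eq:schur}. Define $F^p_\red(G;\Sigma)$ by the regular representations on the equivariant functions in $L^p(\Sigma_u)$. For \'etale $G$ these are the algebras of \cite{BKM}. Twists $\Sigma$ over $G$ and $\Sigma'$ over $H$ are \emph{equivalent} if there is a $(\Sigma,\Sigma')$-equivalence on which the two actions of $\mathbb T$ agree.

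\begin{cor}
If $(G,\Sigma)$ and $(H,\Sigma')$ are equivalent, then $F^p_*(G;\Sigma)$ and $F^p_*(H;\Sigma')$ are Morita equivalent for every $p\in[1,\infty]$. The equivalence is $p$-strong for $1<p<\infty$.
\end{cor}

\begin{proof}
The circle is central in the linking groupoid $L$ of $\Sigma$ and $\Sigma'$. So $Q$ is defined on $\cC(L)$, preserves the four corners, and satisfies $Q(f*g)=Qf*g=f*Qg$. In particular it is an idempotent homomorphism. It does not increase $\|\cdot\|_{I,r}$ or $\|\cdot\|_{I,s}$. Hence $\pi\circ Q$ is a Schur representation whenever $\pi$ is a representation of the range of $Q$ that satisfies \eqref{eq:schur}. Also, $(\Ind\delta_u)(Qf)$ is $(\Ind\delta_u)(f)$ composed with the contractive projection onto the equivariant functions.

These observations apply equally to $L$, $\Sigma$ and $\Sigma'$. They show that $Q$ is contractive on all matrices over $F^p_*(L)$, and that the twisted algebras are $QF^p_*(\Sigma)$ and $QF^p_*(\Sigma')$. Now apply $Q$ to the bimodules and to the factorized approximate identities in the proof of Theorem~\ref{thm:main}.
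\end{proof}

\end{document}
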